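\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\T{\mathcal{T}_M}
\def\Lie{\mathcal{L}}
\def\na{\nabla}
\def\nas{\nabla^*}
\def\tnas{\tilde\nabla^*}
\def\GM{\nabla^{GM}}
\def\dna{d_{\nabla}}
\def\Ll{L_{\lambda}}

\begin{document}
\title[The bicomplex of a bi-flat F-manifold]{The bicomplex of a bi-flat F-manifold and the Lie derivative along the unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arsie and Lorenzoni that a bi-flat F-structure $(\na,\circ,e,\nas,*,E)$ yields a differential bicomplex $(\dna,d_{L\nas})$, where $L=E\circ$, and a family of flat torsionless Gauss-Manin connections. The proof rests on the identity $[\Lie_e,d_{L\nas}]=\dna$. The two differentials anticommute because the equation $d_{L\nas}^2=0$ can be differentiated along the unit. The Gauss-Manin connections are flat because their exterior covariant derivatives are conjugate to $d_{L\nas}-\lambda\dna$. The auxiliary parameter of the family is included at no extra cost. We also recover the converse statements and the Lenard-Magri chains.
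\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A bi-flat F-manifold \cite{ALjgp} carries two flat F-structures $(\na,\circ,e)$ and $(\nas,*,E)$, linked in the same way as a Dubrovin-Frobenius manifold and its almost dual \cite{Dad}, but with no metric. On a Dubrovin-Frobenius manifold the invariant metric $\eta$ and the intersection form $g$ generate a flat pencil, and hence a bi-Hamiltonian structure and a Gauss-Manin system \cite{Du96,Du98}. Arsie and Lorenzoni showed in \cite{AL} that both have counterparts on every bi-flat F-manifold. With $L=E\circ$, their main result says that:
\begin{itemize}
\item the operators $\dna$ and $d_{L\nas}$ form a differential bicomplex on vector-valued forms \cite[Theorem 4.2]{AL};
\item the Gauss-Manin connections built from $\na$, $\nas$ and $L-\lambda I$ are flat and torsionless, and remain so when $\nas$ is replaced by $\nas+\mu\,*$ \cite[Theorem 3.2 and Section 3.1]{AL}.
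\end{itemize}

In \cite{AL} the second statement is proved first, by expanding the curvature and using the fact that $\na\na E=0$. For the first statement, the anticommutator of the differentials is reduced to vector fields, computed, and matched with that curvature. Lorenzoni and Wang \cite[Section 2]{LW} take the same route. In the language of Saito structures, the flatness of the same two-parameter family had been checked by direct computation by Konishi, Minabe and Shiraishi \cite[Proposition 3.1]{KMS}; for Frobenius manifolds see \cite[\S 9.2]{H}.

The earlier work closest to ours is \cite{ALsup}. There Arsie and Lorenzoni show that the flow of $e$ carries flat functions of $\nas+\mu\,*$ to flat functions of the Gauss-Manin connections, extending an observation of Dubrovin \cite[Appendix H]{Du96}. Such a translation explains the flatness for small $\lambda$, and then for all $\lambda$ by continuation. To reach the bicomplex along the known route, one still needs the comparison between the anticommutator and the curvature.

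We reverse the order, and let the vector field $e$ act directly on the differentials. We show that:
\begin{itemize}
\item $[\Lie_e,d_{L\nas}]=\dna$, so that the anticommutator is the Lie derivative of $d_{L\nas}^2=0$;
\item $d_{L\nas}-\lambda\dna$ is conjugate to the exterior covariant derivative of the Gauss-Manin connection, which is therefore flat.
\end{itemize}
The proof starts from the axioms. It computes no curvature, and treats all degrees and all values of $\lambda$ and $\mu$ together. It needs neither coordinates, nor the identity $\na\na E=0$, nor a continuation in $\lambda$.

The first identity is an infinitesimal counterpart of the translation in \cite{ALsup}. Differentiating a quadratic equation along a vector field is a familiar device for exact flat pencils and exact Poisson pencils; see \cite[Appendix D]{Du96} and \cite{FL}. Our contribution is its application to the operator $d_{L\nas}$, which to our knowledge is new, and the resulting proof.

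The paper follows the chain
\[
\text{bi-flat structure}\ \Longrightarrow\ \text{bicomplex}\ \Longrightarrow\ \text{flat Gauss-Manin connections}.
\]
Section 2 contains the definitions and their elementary consequences. Section 3 gives the first arrow (Theorem \ref{bicomplex}) and Section 4 the second (Theorem \ref{flat}). The rest of Section 4 treats the converse statements and the Lenard-Magri chains of \cite{AL}, and is not used for these two theorems.

The manifold $M$ may be smooth, real analytic or complex, and the constants $\lambda,\mu,z$ are real or complex accordingly. The letters $X,Y,Z$ denote local sections of the tangent sheaf $\T$. If $F$ is an operation on $k$ vector fields, with values in $\T$ and multilinear over the constants, we put
\[
(\Lie_XF)(Y_1,\dots,Y_k)=[X,F(Y_1,\dots,Y_k)]-\sum_iF(Y_1,\dots,[X,Y_i],\dots,Y_k).
\]
This covers vector-valued forms, products, connections and brackets. When one operation is substituted into another, $\Lie_X$ obeys the Leibniz rule.

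\section{Flat and bi-flat F-manifolds}
We use the definitions of \cite{AL}, which come from \cite{HM,Man,ALjgp}. The two lemmas of this section are known \cite{HM,ALimrn,AL,ALsup}, and we prove them to keep the argument complete.

\begin{definition}
An \emph{F-manifold} is a manifold $M$ with a commutative associative $\mathcal O_M$-bilinear product $\circ$ on $\T$, with unit $e$, such that the tensors $P_X=\Lie_X(\circ)$ satisfy
\begin{equation}\label{HM}
P_{X\circ Y}=X\circ P_Y+Y\circ P_X .
\end{equation}
An \emph{Euler vector field} is a vector field $E$ with $[e,E]=e$ and $\Lie_E(\circ)=\circ$.
\end{definition}

We write $L=E\circ$ and $\Ll=L-\lambda I$. For an endomorphism $A$ of $\T$ we set
\[
[X,Y]_A=[AX,Y]+[X,AY]-A[X,Y],\qquad N_A(X,Y)=[AX,AY]-A[X,Y]_A .
\]
The tensor $N_A$ is the Nijenhuis torsion of $A$.

\begin{lemma}\label{Flemma}
On an F-manifold with Euler vector field, $\Lie_e(\circ)=0$ and $N_{\Ll}=0$ for every $\lambda$.
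\end{lemma}
\begin{proof}
For $X=Y=e$, identity \eqref{HM} gives $P_e=2P_e$, so $P_e=0$. Next, evaluate $P_{E\circ X}=E\circ P_X+X\circ P_E$ on the pair $(E,Y)$:
\begin{multline*}
[LX,LY]-L[LX,Y]-[LX,E]\circ Y\\
=L[X,LY]-L^2[X,Y]-L[X,E]\circ Y+X\circ P_E(E,Y).
\end{multline*}
This says that $N_L(X,Y)=X\circ P_E(E,Y)-Y\circ P_E(E,X)$, which is zero because $P_E=\circ$. The same applies to $E-\lambda e$, which is again an Euler vector field.
\end{proof}

\begin{definition}
A \emph{flat F-structure} $(\na,\circ,e)$ is an F-manifold structure with a connection $\na$ such that $\na e=0$ and $\na+z\,\circ$ is flat and torsionless for all $z$.

A \emph{bi-flat F-manifold} is given by a flat F-structure $(\na,\circ,e)$ on $M$, an Euler vector field $E$, and a flat F-structure $(\nas,*,E)$ on a dense open set $U$ where $L$ is invertible, such that on $U$
\[
X*Y=L^{-1}X\circ Y,\qquad (\dna-d_{\nas})(X\circ)=0 .
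\]
\end{definition}

Here $\dna$ is the exterior covariant derivative. In terms of the symmetric tensor $\Delta(Y,Z)=\nas_YZ-\na_YZ$, the last axiom reads
\begin{equation}\label{comp}
\Delta(Y,X\circ Z)=\Delta(Z,X\circ Y).
\end{equation}
We fix a constant $\mu$ and put $\tnas=\nas+\mu\,*$. By definition, this connection is flat.

\begin{lemma}\label{biflatlemma}
On a bi-flat F-manifold, $\Lie_e\na=0$ and
\begin{equation}\label{dual}
\tnas_{LX}Y=\na_{E\circ X}Y-\na_{X\circ Y}E+\mu\,X\circ Y .
\end{equation}
\end{lemma}
\begin{proof}
Since $\na$ is torsionless and $\na e=0$, we have $[e,Y]=\na_eY$. Hence $(\Lie_e\na)(X,Y)=[\na_e,\na_X]Y-\na_{[e,X]}Y$, which vanishes as $\na$ is flat. Taking $Z=E$ in \eqref{comp} and using $\nas E=0$, we get
\[
\Delta(LX,Y)=\Delta(X\circ Y,E)=-\na_{X\circ Y}E .
\]
Together with $LX*Y=X\circ Y$, this is \eqref{dual}.
\end{proof}

The right-hand side of \eqref{dual} is defined on all of $M$, and we use it to extend $\tnas_{LX}Y$ from $U$ to $M$.

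\section{The differential bicomplex of a bi-flat structure}
Let $D$ be a connection and $A$ an endomorphism of $\T$. Following \cite{ALimrn}, for a $\T$-valued $k$-form $\omega$ one sets
\begin{align}\label{koszul}
(d_{AD}\omega)(X_0,\dots,X_k)={}&\sum_i(-1)^iD_{AX_i}\big(\omega(\dots,\hat X_i,\dots)\big)\\
&+\sum_{i<j}(-1)^{i+j}\omega\big([X_i,X_j]_A,\dots,\hat X_i,\dots,\hat X_j,\dots\big).\notag
\end{align}
For $A=I$ this is the exterior covariant derivative $d_D$, whose square vanishes exactly when $D$ is flat. The next lemma uses the standard remark that a Nijenhuis tensor maps the deformed bracket to the Lie bracket \cite{KSM}.

\begin{lemma}\label{conj}
If $A$ is invertible and $N_A=0$, then $d_{AD}$ is conjugate to $d_D$. In particular, $d_{AD}^2=0$ if and only if $D$ is flat.
\end{lemma}
\begin{proof}
Let $(A^\sharp\omega)(X_1,\dots,X_k)=\omega(AX_1,\dots,AX_k)$. The operator $A^\sharp$ is invertible. Since $A[X_i,X_j]_A=[AX_i,AX_j]$, formula \eqref{koszul} gives $d_{AD}A^\sharp=A^\sharp d_D$ term by term.
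\end{proof}

From now on $\delta=d_{L\tnas}$. By \eqref{dual}, this operator is defined on all of $M$. For $\mu=0$ it is the operator $d_{L\nas}$ of \cite{AL}.

\begin{theorem}\label{bicomplex}
On a bi-flat F-manifold, for every $\mu$,
\begin{equation}\label{key}
[\Lie_e,\delta]=\dna ,
\end{equation}
and $(\dna,\delta)$ is a differential bicomplex on $\T$-valued forms:
\[
\dna^2=0,\qquad \delta^2=0,\qquad \dna\delta+\delta\dna=0 .
\]
\end{theorem}
\begin{proof}
The operator $\delta$ is obtained by inserting in \eqref{koszul} the two operations
\begin{align*}
\Phi(X,Y)&=\tnas_{LX}Y=\na_{E\circ X}Y-\na_{X\circ Y}E+\mu\,X\circ Y,\\
\Psi(X,Y)&=[X,Y]_L=[E\circ X,Y]+[X,E\circ Y]-E\circ[X,Y].
\end{align*}
By the Leibniz rule, $[\Lie_e,\delta]$ is obtained by inserting $\Lie_e\Phi$ and $\Lie_e\Psi$ instead. Now $\Lie_e$ annihilates $\circ$ and $\na$ by the lemmas of Section 2, and it annihilates the Lie bracket by the Jacobi identity. So it acts on $\Phi$ and $\Psi$ only through $E$, which it turns into $[e,E]=e$:
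\[
(\Lie_e\Phi)(X,Y)=\na_{e\circ X}Y-\na_{X\circ Y}e=\na_XY,\qquad (\Lie_e\Psi)(X,Y)=[X,Y].
\]
This proves \eqref{key}.

We have $\dna^2=0$ because $\na$ is flat. Since $\tnas$ is flat and $N_L=0$, Lemma \ref{conj} gives $\delta^2=0$ on $U$, and thus on $M$ by density. Therefore
\[
0=[\Lie_e,\delta^2]=[\Lie_e,\delta]\,\delta+\delta\,[\Lie_e,\delta]=\dna\delta+\delta\dna . \qedhere
\]
\end{proof}

\section{The family of Gauss-Manin connections}
Let $M_\lambda$ be the open set where $\Ll$ is invertible.

\begin{definition}[\cite{AL}]
The \emph{Gauss-Manin connections} are
\[
\GM_XY=\tnas_XY+\lambda\big(\tnas_{\Ll^{-1}X}Y-\na_{\Ll^{-1}X}Y\big).
\]
\end{definition}

Replacing $X$ by $\Ll X$ puts the definition in the form
\begin{equation}\label{pencil}
\GM_{\Ll X}Y=\tnas_{LX}Y-\lambda\na_XY ,
\end{equation}
which makes sense on the whole of $M_\lambda$. Since also $[X,Y]_{\Ll}=[X,Y]_L-\lambda[X,Y]$, we have
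\begin{equation}\label{dpencil}
d_{\Ll\GM}=\delta-\lambda\dna .
\end{equation}

\begin{theorem}\label{flat}
On a bi-flat F-manifold, $\GM$ is flat and torsionless on $M_\lambda$ for all $\lambda$ and $\mu$.
\end{theorem}
\begin{proof}
By Theorem \ref{bicomplex} the operator \eqref{dpencil} has square zero. As $N_{\Ll}=0$, Lemma \ref{conj} shows that $\GM$ is flat. By \eqref{pencil} and \eqref{dual},
\[
\GM_XY-\na_XY=(\mu I-\na E)\big((E-\lambda e)^{-1}\circ X\circ Y\big).
\]
This is symmetric in $X$ and $Y$, so $\GM$ is torsionless.
\end{proof}

\begin{remark}
On a Dubrovin-Frobenius manifold, $\na$ is the Levi-Civita connection of $\eta$, and for a suitable $\mu$ the connection $\tnas$ is that of $g=L\eta^{-1}$. Formula \eqref{pencil} is then the rule for the contravariant Christoffel symbols of the flat pencil $g-\lambda\eta^{-1}$, so $\GM$ is its Levi-Civita connection \cite[Section 3.1]{AL}. Identity \eqref{key} plays the role of the relation $\Lie_eg=\eta^{-1}$.
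\end{remark}

\subsection{The converse statements}
The next result contains Theorems 3.4 and 4.3 of \cite{AL}. Condition (2) shows in addition that it is enough to test two connections.

\begin{theorem}\label{converse}
Let $(M,\circ,e)$ be an F-manifold with Euler vector field $E$. Let $\na$ be a torsionless connection such that $\na e=0$ and $Q=\na E$ is invertible. On $U=M_0$ put
\[
X*Y=L^{-1}X\circ Y,\qquad \nas_XY=\na_XY-Q(X*Y),
\]
and define $\delta$ and $\GM$ with $\mu=0$. The following are equivalent:
\begin{enumerate}
\item $(\na,\circ,e,\nas,*,E)$ is a bi-flat F-structure;
\item $\na$ and $\nas$ are flat;
\item $(\dna,\delta)$ is a differential bicomplex;
\item $\GM$ is flat and torsionless for every $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Formula \eqref{dual} holds by construction. Lemma \ref{Flemma} gives $\Lie_eL=I$, so $\det L$ is a monic polynomial along each integral curve of $e$, and $U$ is dense.

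Clearly (1) implies (2). The proofs of $\Lie_e\na=0$ and of Theorems \ref{bicomplex} and \ref{flat} use nothing beyond the present hypotheses and (2), so they give $(2)\Rightarrow(3)\Rightarrow(4)$. If (4) holds, then at each point $(\delta-\lambda\dna)^2\omega$ vanishes for all but finitely many $\lambda$, by \eqref{dpencil} and Lemma \ref{conj}. It is a polynomial in $\lambda$, so (3) follows.

It remains to deduce (1) from (3). By Lemma \ref{conj}, $\na$ and $\nas$ are flat. Choose flat coordinates $t^i$ for $\na$ with $e=\partial_1$, and let $C_i$ be the matrix of $\partial_i\circ$. For a constant vector field $Z$ we have $(\delta Z)(\partial_i)=-QC_iZ$ and $\dna\delta Z=-\delta\dna Z=0$. Thus
\[
\partial_i(QC_j)=\partial_j(QC_i).
\]
Here $C_1=I$, while $\partial_1C_i=0$ and $\partial_1Q=0$ because $\Lie_e(\circ)=0$ and $[e,E]=e$. Taking $j=1$ shows that $Q$ is constant. Cancelling $Q$ then gives $\partial_iC_j=\partial_jC_i$. Since the matrices $C_i$ commute, $(\na,\circ,e)$ is a flat F-structure.

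Let $S=L^{-1}C_i\,dt^i$, so that $S\wedge S=0$. For any $z$, the torsionless connection $\nas+z\,*$ has connection matrix $(zI-Q)S$ and curvature
\[
(zI-Q)\,(dS-S\wedge QS).
\]
This vanishes for $z=0$ and $Q$ is invertible, so it vanishes for all $z$. A commutative associative product admitting such a flat torsionless pencil satisfies \eqref{HM}; see \cite{HM,Man}. Finally, $\nas E=0$ and \eqref{comp} are immediate from $\Delta(X,Y)=-Q(X*Y)$.
\end{proof}

\subsection{Lenard-Magri chains}
Theorems 4.4 and 4.5 of \cite{AL} follow from the bicomplex by the usual argument, which we recall.

\begin{corollary}
Work on a ball in flat coordinates for $\na$ in a bi-flat F-manifold. Every vector field $X_{(0)}$ with $\dna\delta X_{(0)}=0$ is the first term of a sequence satisfying
\begin{equation}\label{LM}
\dna X_{(\alpha+1)}=\delta X_{(\alpha)},\qquad \alpha\ge0 .
\end{equation}
A formal series $\sum_{\alpha\ge0}X_{(\alpha)}\lambda^{-\alpha}$ is $\GM$-flat if and only if $\na X_{(0)}=0$ and \eqref{LM} holds.
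\end{corollary}
\begin{proof}
On the ball, $\dna$ is the de Rham differential on each component. If $\dna\delta X_{(\alpha)}=0$, the Poincar\'e lemma provides $X_{(\alpha+1)}$. Then
\[
\dna\delta X_{(\alpha+1)}=-\delta\dna X_{(\alpha+1)}=-\delta^2X_{(\alpha)}=0,
\]
so the construction continues. By \eqref{pencil}, a series is $\GM$-flat exactly when $\delta-\lambda\dna$ annihilates it. Comparing powers of $\lambda$ gives the second claim.
\end{proof}

\end{document}
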